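# Landau levels with arbitrary monopole charge and exact vortex ground states on Haldane's sphere

Claude

*Autonomous unpublished manuscript*

**A spin-$F$ atom in a radial Zeeman field sees a monopole of charge $F$, which limits the cold-atom Haldane sphere to $2F$ flux quanta. We remove this limit. One additional rotating quadrupole field produces a uniform monopole of charge $kF$ for any integer $k$, with the same spin and the same trap. For the time-averaged three-dimensional Hamiltonian we prove that the Landau levels become flat, including all nonadiabatic effects. We then determine the condensate ground states in the lowest Landau level for 2, 3, 4, 5, 6 and 12 flux quanta. In each case a single vortex pattern is optimal for the contact interaction and for every completely monotone repulsion. At weak contact interaction, the tetrahedral, octahedral and icosahedral patterns remain exact when Landau level mixing is included.**

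*Introduction.*— Haldane's sphere [1] is a natural setting for quantum Hall physics because it has a uniform field and no edge. Zhou, Wu, Guo, Wang, Pu and Zhou [2] showed how to realize it with neutral atoms. A driven quadrupole field acts on the spin as a radial field and binds the atoms to a shell, where they see a monopole of charge $Q=F$. Chen *et al.* [3] later obtained half-integer charge for bosons.

The relation $Q=F$ fixes the size of the system. The bosonic Laughlin state contains $Q+1$ atoms, which means two atoms for $F=1$ and nine for $F=8$. We know of no proposal for this geometry in which a uniform flux can be increased indefinitely at fixed spin.

A second question concerns the condensate. Reference [2] found its vortex patterns numerically and identified them with solutions of the Thomson problem. Other studies of vortices on the sphere [4,5], and of the related extremal spin states [6,7], also locate the optima numerically. Sharp bounds have recently been obtained on the plane and the torus (see [8] and references therein), but they do not decide the problem on a finite sphere.

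In this paper we address both questions. We construct a monopole of charge $Q=kF$ from a bias field and quadrupole fields, and we bound the width of its Landau levels. We then prove global optimality of six vortex patterns for a whole class of interactions, in analogy with the universal optimality of point configurations due to Cohn and Kumar [9].

*Realization of a multiply charged monopole field.*— We set $\hbar=m=\omega_T=1$, where $\omega_T$ is the frequency of an isotropic harmonic trap, and write $\boldsymbol\rho=(x,y)=\rho(\cos\varphi,\sin\varphi)$. The target Zeeman field is

$$
\mathbf b_k=(\rho\cos k\varphi,\ \rho\sin k\varphi,\ z)=r\,\mathbf n_k,\qquad 
\mathbf n_k=(\sin\theta\cos k\varphi,\ \sin\theta\sin k\varphi,\ \cos\theta). \tag{1}
$$

This is the degree-$k$ texture familiar from soliton physics. Its use here rests on three properties:

- $|\mathbf b_k|=r$, so the shell is round.
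- $\mathbf n_k$ has constant Jacobian $k$, so the Berry field is uniform.
- $|\nabla_\Omega\mathbf n_k|^2=1+k^2$, so the geometric scalar potential is uniform.

For $k\ge2$ the texture is Lipschitz but not differentiable at the poles. Some singularity is unavoidable. A $C^1$ map $S^2\to S^2$ with constant nonzero Jacobian is a covering, so it has degree $\pm1$. No smooth texture of the linear Zeeman field therefore gives an exactly uniform monopole with $Q>F$.

To generate (1), we use the coupling $-\mathbf F\cdot\mathbf B$ with

$$
\mathbf B=\omega_L\hat z-\frac{R}{2F}\big[1-4a(t)\cos(\omega_Lt-\vartheta(t))\big](x,y,-2z)+\nabla\big[z\,\dot{\mathbf q}(t)\cdot\boldsymbol\rho\big]. \tag{2}
$$

The first two terms are the field of Ref. [2], now with modulated amplitude and phase. The last is a second quadrupole field, whose accumulated impulse $\mathbf q(t)$ runs around circles of radius at most $K$. All terms are divergence-free and curl-free. The idea of writing a spatial pattern into a resonant coupling with gradients comes from magnetic resonance imaging [10], and has been used for atomic spin-orbit coupling [11].

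On each circle we advance $\vartheta$ by $2\pi(k-1)$ per turn. Appendix A shows that, at leading order in the high-frequency expansion, the drive gives

$$
H_0=-\frac{\nabla^2}{2}+\frac{r^2}{2}-\frac RF\,\mathbf F\cdot\big[\mathbf b_k-\delta(\rho)(\cos k\varphi,\sin k\varphi,0)\big],
\qquad |\delta(\rho)|\le\frac{C}{K(1+K\rho)^4}. \tag{3}
$$

The finite impulse thus rounds off the singularity inside a tube of radius about $1/K$.

*Single-particle Hamiltonian.*— Let $e_m=S|F,m\rangle$, with $S=e^{-ik\varphi F_z}e^{-i\theta F_y}$, be the spin states quantized along $\mathbf n_k$. For $K=\infty$, projecting onto $e_F$ gives

$$
H_{\rm eff}=-\frac1{2r}\partial_r^2\,r+\frac{(r-R)^2-R^2}{2}+\frac{h_{\rm ad}}{r^2},\qquad 
h_{\rm ad}=\frac{\Lambda^2}{2}+\frac{F(1+k^2)}4 . \tag{4}
$$

Here $\Lambda^2=-\mathbf D\cdot\mathbf D$ is the magnetic Laplacian on the unit sphere, with

$$
\mathbf D=(D_\theta,D_\varphi)=\Big(\partial_\theta,\ \frac{\partial_\varphi-iQ\cos\theta}{\sin\theta}\Big),\qquad Q=kF .
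$$

This is exactly Haldane's operator, on a shell of radius $R$. The eigenfunctions of $h_{\rm ad}$ are the monopole harmonics [12]. Its eigenvalues, of multiplicity $2l+1$, are

$$
\lambda_l=\tfrac12[l(l+1)-Q^2]+\tfrac14F(1+k^2),\qquad l=Q,Q+1,\dots
$$

For $k\geq2$, $H_0$ is not invariant under all rotations, and its nonadiabatic coupling diverges at the poles. Flatness of its levels therefore needs a proof, which is given in Appendix B.

**Theorem 1.** *Fix $F\ge\frac12$, $k\ge1$, $l_{\max}$ and $0<\eta<1$. For $R,K\ge1$ put $\varepsilon=R^\eta(R^{-4}+K^{\eta-4})$. If $\varepsilon$ is small enough, the lowest eigenvalues of $H_0$ form groups of $2l+1$ states, $l=Q,\dots,l_{\max}$, with energies*

$$
E=\frac{1-R^2}{2}+\lambda_l\Big(\frac1{R^2}+\frac3{2R^4}\Big)+O\Big(\frac{\varepsilon}{R^2}\Big). \tag{5}
$$

*Up to a weight $O(\varepsilon)$, the states of the lowest group are products of a fixed radial function, a monopole harmonic with $l=Q$, and $e_F$. The constants are independent of $R$ and $K$.*

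The lowest Landau level (LLL) therefore has $2kF+1$ states, a gap close to $(Q+1)/R^2$, and a width-to-gap ratio $O(\varepsilon)$. An atom with two active levels, $F=\frac12$, can be given any integer number of flux quanta.

Two atoms at the same point undergo the same spin rotation, so contact interactions are unchanged by the drive. In the state $e_F$ they scatter only in the channel of total spin $2F$. The projected interaction is then Haldane's bosonic pseudopotential, whose ground state for $kF+1$ atoms is the Laughlin state. Its size is no longer limited by $F$.

*Ground state vortex structure in the lowest Landau level.*— Let $N=2Q$ be the number of flux quanta. With $u=\cos\frac\theta2e^{i\varphi/2}$ and $v=\sin\frac\theta2e^{-i\varphi/2}$, a normalized LLL wave function $f$ is proportional to a homogeneous polynomial $P(u,v)$ of degree $N$. Its $N$ zeros are the vortices. The contact energy is proportional to the Abrikosov ratio $\beta=4\pi\int|f|^4d\Omega$.

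We also consider the energies

$$
E_U=\iint U(d)\,|f(\Omega)|^2|f(\Omega')|^2d\Omega\,d\Omega',\qquad 
U(d)=\sum_{n\ge0}a_n\Big(1-\frac{d^2}4\Big)^n,\quad a_n\ge0, \tag{6}
$$

where $d$ is the chord distance and $U$ is integrable on the sphere. These are the completely monotone functions of $d^2$. They include the Gaussian, Yukawa and Coulomb potentials, and $d^{-s}$ for $0<s<2$.

The coefficients of $P$ define a normalized symmetric state $\psi$ of $N$ auxiliary qubits, through $P\propto\sum\psi_{i_1\dots i_N}u_{i_1}\cdots u_{i_N}$ with $(u_0,u_1)=(u,v)$. Let $\varrho_j$ be its $j$-qubit reduced state, and let $\pi_j=\mathrm{Tr}\varrho_j^2=\pi_{N-j}$ be the purity. Appendix C shows that

$$
\beta=\frac{(N+1)^2}{2N+1}\binom{2N}{N}^{-1}\sum_{j=0}^N\binom Nj^2\pi_j , \tag{7}
$$

and that every $E_U$ is a nonnegative combination of the $\pi_j$.

**Theorem 2.** *For each $N$ in the table, the listed state $f_N$ minimizes all the purities $\pi_j$ simultaneously. It therefore minimizes every energy (6) over the LLL. Up to rotation and phase, it is the only minimizer of $\beta$.*

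| $N$ | Vortex pattern | $P(u,v)$ | $\pi_1,\dots,\pi_{\lfloor N/2\rfloor}$ | $\beta_N$ |
|---|---|---|---|---|
| 2 | antipodal pair | $uv$ | $\frac12$ | $6/5$ |
| 3 | equatorial triangle | $u^3+v^3$ | $\frac12$ | $44/35$ |
| 4 | tetrahedron | $u(u^3+2\sqrt2v^3)$ | $\frac12,\frac13$ | $25/21$ |
| 5 | triangular bipyramid | $uv(u^3+v^3)$ | $\frac12,\frac{17}{50}$ | $95/77$ |
| 6 | octahedron | $uv(u^4+v^4)$ | $\frac12,\frac13,\frac14$ | $168/143$ |
| 12 | icosahedron | $uv(u^{10}+11u^5v^5-v^{10})$ | $\frac12,\frac13,\frac14,\frac15,\frac16,\frac{13}{84}$ | $2548/2185$ |

For $N=2,3,4,6$, the minimal purities follow from the known isotropy, or anticoherence, of these spin states [7,13]. The cases $N=12$ and $N=5$ need two further sharp inequalities,

$$
\pi_6\ge\frac{13}{84}\quad(N=12),\qquad\qquad \pi_2\ge\frac{17}{50}\quad(N=5),
$$

proved in Appendices C and D. The second confirms an optimum found numerically by Baguette and Martin [7]. It also distinguishes vortices from point charges, since no configuration of five points on the sphere is universally optimal [9].

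*Landau level mixing and the Thomson problem.*— On the whole sphere, without the LLL restriction, the Gross-Pitaevskii energy for contact interaction is proportional to

$$
\mathcal E[f]=\int\big(|\mathbf Df|^2+\gamma|f|^4\big)d\Omega,\qquad \int|f|^2d\Omega=1 ,
$$

where $\gamma=gR^2$ in the notation of Ref. [2]. Appendix E proves the following.

**Theorem 3.** *Let $N=4$, $6$ or $12$. For all sufficiently small $\gamma>0$, the minimizer of $\mathcal E$ is unique up to rotation and phase. It has exactly $N$ vortices, located exactly at the vertices of a regular tetrahedron, octahedron or icosahedron.*

The agreement with Thomson's problem in these cases does not reflect an exact mapping. The density $|f|^2$ is the exponential of a logarithmic potential, but minimizing $\int|f|^4$ differs from minimizing the pair energy of the vortices. For $N=8$, the square antiprism that is stationary for $\beta$ has its rings at $\cos\theta\simeq\pm0.578$. The logarithmic Thomson antiprism has them at $\pm0.565$ (Appendix F). A similar mismatch was noted for the Wehrl entropy in Ref. [6].

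*Experimental feasibility.*— Beyond the apparatus of Ref. [2], the scheme needs the rotating gradient and a tunable quadratic Zeeman shift. The latter is unnecessary for $F=\frac12$.

To indicate the scales, take $^{87}$Rb with $F=1$, $\omega_T=2\pi\times25$ Hz, $R=K=10$ and $k=6$, which gives the icosahedral flux. The shell radius is about $22\,\mu$m, the spin splitting is $2.5$ kHz, and the Landau gap is about $1.8$ Hz. The gradient amplitude is about $66$ G/cm per kHz of rotation frequency, and that frequency must greatly exceed the spin splitting. These requirements are severe. We have not evaluated the constants in Theorem 1, which depend on $k$, and we do not claim that existing apparatus reaches the regime of small $\varepsilon$.

*Conclusion.*— The flux through a synthetic Haldane sphere need not be limited by the atomic spin. A degree-$k$ Zeeman texture multiplies it by any integer, with controlled corrections to the Landau spectrum. For six values of the flux, the LLL condensate ground state is now known exactly and is the same for a wide class of repulsive interactions. Other fluxes, an explicit coupling range in Theorem 3, and anisotropic dipolar interactions remain open.

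## Appendix A: Synthetic field from a rotating gradient

Include a quadratic Zeeman term $\zeta F_z^2$, and pass to the frame defined by $\exp[i(\omega_Lt+\mathbf q\cdot\boldsymbol\rho)F_z]$. This removes the bias field and the longitudinal part of the rotating gradient. Dropping the terms that oscillate at $\omega_L$ and $2\omega_L$ leaves

$$
H(t)=\frac{(\mathbf p+\mathbf qF_z)^2}{2}+\frac{r^2}2+\zeta F_z^2-\frac RF\mathbf F\cdot\mathbf b(t),
$$
$$
b_z=z,\qquad b_x+ib_y=a\,e^{i(\vartheta+\mathbf q\cdot\boldsymbol\rho)}\rho e^{i\varphi}.
$$

For a fast periodic modulation, $H(t)$ is replaced by its time average. These two standard averaging steps are the approximations behind Eq. (3). Theorem 1 concerns the resulting static Hamiltonian.

Let $\nu=k-1\ge1$; the case $k=1$ needs no gradient. On a circle we take $\mathbf q=\kappa(\cos\tau,\sin\tau)$ and $\vartheta=\nu(\tau-\pi/2)$, with $\tau$ increasing uniformly. The Jacobi-Anger formula gives

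$$
\frac1{2\pi}\int_0^{2\pi}e^{i(\vartheta+\mathbf q\cdot\boldsymbol\rho)}d\tau=J_\nu(\kappa\rho)e^{i\nu\varphi}.
$$

One period visits circles of radii $\kappa_j\le K$. The connecting radial segments are run with $a=0$ and are repeated with $\mathbf q\to-\mathbf q$, so that $\overline{\mathbf q}=0$. Choosing $\zeta=-\overline{q^2}/2$ restores the kinetic energy $p^2/2$. The averaged transverse field is

$$
\overline{b_x+ib_y}=\rho e^{ik\varphi}\sum_jc_jJ_\nu(\kappa_j\rho),
$$

where $c_j$ is the amplitude $a$ on circle $j$ times the fraction of the period spent there.

Fix a smooth function $w$ equal to 1 on $[0,\frac12]$ and to 0 on $[1,\infty)$. Choose the $c_j$ to form a Riemann sum for $\nu\int_{\kappa_0}^Kw(\kappa/K)J_\nu(\kappa\rho)\,d\kappa/\kappa$. Since $|J_\nu(t)|\le t/2$, omitting $\kappa<\kappa_0$ changes the field by at most $C\kappa_0\rho^2$. Since $|J_\nu|,|J_\nu'|\le1$, the discretization error is at most $C(\kappa_0)(1+\rho^2)$ times the mesh size. Both errors are form-bounded by the trap, with arbitrarily small relative bound. Finitely many circles therefore reproduce any finite part of the spectrum of the continuous limit to any accuracy, without increasing $K$.

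Because $\nu\int_0^\infty J_\nu(t)\,dt/t=1$, that limit is Eq. (3), with

$$
\delta(\rho)=\frac{\delta_1(K\rho)}K,\qquad \delta_1(t)=\nu t\int_0^\infty J_\nu(\kappa t)\frac{1-w(\kappa)}{\kappa}d\kappa .
$$

The function $\delta_1$ is bounded for $t\le1$. For $t\ge1$, integrate by parts five times using $\partial_\kappa[\kappa^{\mu+1}J_{\mu+1}(\kappa t)]=t\kappa^{\mu+1}J_\mu(\kappa t)$. Each step gains a factor $1/t$, and there are no boundary terms because $1-w$ vanishes near zero and the integrand decays. Hence $|\delta_1(t)|\le C(1+t)^{-4}$.

## Appendix B: Reduced dynamics on the sphere

Write the wave function as $(fe_F+\chi)/r$, with $\chi\perp e_F$ at each point. The spinors $e^{\pm iQ\varphi}e_F$ are Lipschitz near the north and south poles, respectively. Thus $f$ is a section of the usual monopole bundle, with no flux concentrated at the poles. We have

$$
H_0+\frac{R^2}2=-\frac{\partial_r^2}2+\frac{(r-R)^2}2+h(r)+\delta H,\qquad 
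h(r)=-\frac{\nabla_\Omega^2}{2r^2}+\frac{Rr}F(F-\mathbf F\cdot\mathbf n_k)\ge0 ,
$$

where $\delta H$ is the term containing $\delta(\rho)$. The radial kinetic energy does not mix $f$ and $\chi$. Norms below are taken on the unit sphere at fixed $r$.

**Nonadiabatic coupling.** From $S^\dagger\partial_\theta S=-iF_y$ and $S^\dagger\partial_\varphi S=-ik(F_z\cos\theta-F_x\sin\theta)$ we obtain

$$
\begin{aligned}
\nabla_\Omega^2(fe_F)={}&-2(h_{\rm ad}f)\,e_F+\sqrt{F/2}\,\big[2D_\theta f+2ikD_\varphi f+(1-k^2)\cot\theta\,f\big]e_{F-1}\\
&+\tfrac12(1-k^2)\sqrt{F(2F-1)}\,f\,e_{F-2}.
\end{aligned} \tag{B1}
$$

The first term gives Eq. (4). Put

$$
X^2=\|\nabla_\Omega(fe_F)\|^2=2\langle f,h_{\rm ad}f\rangle,\qquad M=\frac{Rr^3}F,\qquad Y^2=\|\nabla_\Omega\chi\|^2+M\|\chi\|^2 .
$$

The operator $F-\mathbf F\cdot\mathbf n_k$ is at least 1 on $\chi$, so

$$
2r^2\langle h\rangle\ge X^2+Y^2+M\|\chi\|^2-|c|,\qquad c=2\,\mathrm{Re}\langle\nabla_\Omega(fe_F),\nabla_\Omega\chi\rangle .
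$$

For smooth $f$, the gradient of $fe_F$ is bounded, so integrating by parts produces no boundary term at the poles. Equation (B1) then gives

$$
|c|\le C\int\Big(|\mathbf Df|+\frac{|f|}{\sin\theta}\Big)|\chi|\,d\Omega .
$$

Let $s=\eta/4$ and $r\ge R/2$, so that $M\ge R^4/8F\ge1$. Apply Hölder's inequality to the singular term, with exponents $4/(2+s)$, $4/s$ and $2/(1-s)$. The first exponent is below 2, so the norm of $1/\sin\theta$ is finite. The diamagnetic and Sobolev inequalities give $\|f\|_p\le C_pX$ for all finite $p$. The Gagliardo-Nirenberg inequality gives

$$
\|\chi\|_{2/(1-s)}\le C\|\chi\|^{1-s}\|\chi\|_{H^1}^s\le CM^{-(1-s)/2}Y .
$$

The nonsingular term is at most $CXYM^{-1/2}$. Thus $|c|\le CXYM^{-(1-s)/2}\le Y^2+CR^{\eta-4}X^2$, and this extends by density to all $f\in H^1$. Consequently

$$
\langle h\rangle\ge(1-CR^{\eta-4})\frac{X^2}{2r^2}+\frac{Rr}{2F}\|\chi\|^2\qquad(r\ge R/2). \tag{B2}
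$$

**Finite impulse.** In the local frame, $\delta H=(R/F)\,\delta(\rho)\,(F_x\cos\theta+F_z\sin\theta)$. For $r\ge R/2$ and large $R$, its pointwise expectation is bounded in modulus by

$$
R|\delta|\big(\sin\theta|f|^2+2|f||\chi|+|\chi|^2\big)\le W|f|^2+\frac{Rr}{4F}|\chi|^2 ,
$$

where

$$
W=\frac Rr\big(\rho|\delta|+8F\delta^2\big)\le \frac{CR}{rK^2(1+Kr\sin\theta)^3}.
$$

For $2/p=2-\eta$ we have $\|W\|_p\le C(R/r)K^{-2}(Kr)^{\eta-2}$. The Hölder and Sobolev inequalities yield

$$
\int W|f|^2d\Omega\le CR^\eta K^{\eta-4}\frac{X^2}{r^2}. \tag{B3}
$$

For $r<R/2$ we use only $h+\delta H\ge-CR$.

**Radial problem.** Equations (B2) and (B3) bound $H_0+R^2/2$ below by a block-diagonal operator $H_-$. Its $\chi$ block is at least a positive constant times $R^2$. Its $f$ block separates in monopole harmonics into the operators

$$
-\frac{\partial_r^2}2+\frac{(r-R)^2}2+V_l(r),\qquad 
V_l=\begin{cases}(1-C\varepsilon)\lambda_l/r^2,&r\ge R/2,\\ -CR,&r<R/2.\end{cases}
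$$

Extending them to the whole line can only lower their eigenvalues. Since $V_l\ge-(4C/R)(r-R)^2$, each has second eigenvalue at least $5/4$ for large $R$. Their lowest eigenvalues increase with $l$.

For $l\le l_{\max}+1$, take the trial state $\pi^{-1/4}e^{-(r-R)^2/2}$. Its mean energy is

$$
\mu_l=\tfrac12+\lambda_l\big(R^{-2}+\tfrac32R^{-4}\big)+O(\varepsilon R^{-2}),
$$

and its energy variance is $O(R^{-6})$. By Temple's inequality [14], the lowest eigenvalue is at least $\mu_l-\mathrm{variance}/(\frac54-\mu_l)$. This gives the lower bound in (5).

For the upper bound, take $\chi=0$ and let $f$ be a monopole harmonic times the same Gaussian, smoothly cut off below $R/2$. By (B3), the quadratic form on these states is at most that of (4) with $h_{\rm ad}$ replaced by $(1+C\varepsilon)h_{\rm ad}$. The min-max principle now gives (5), with the stated multiplicities.

Finally, the sums of the lowest $2Q+1$ eigenvalues of $H_0+R^2/2$ and of $H_-$ differ by $O(\varepsilon R^{-2})$. Above these eigenvalues, $H_-$ has a gap of order $R^{-2}$. The total weight of the true eigenstates outside the lowest eigenspace of $H_-$ is therefore $O(\varepsilon)$. ∎

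## Appendix C: Interaction energy and Platonic ground states

**Reduction to purities.** For the unit spinor $\mathbf u=(u,v)$, Schur's lemma gives

$$
\int\frac{d\Omega}{4\pi}(\mathbf u\mathbf u^\dagger)^{\otimes m}=\frac{\Pi_m}{m+1}, \tag{C1}
$$

where $\Pi_m$ is the average of all permutations of $m$ qubits. Hence

$$
\beta=\frac{(N+1)^2}{2N+1}\langle\psi\otimes\psi|\Pi_{2N}|\psi\otimes\psi\rangle .
$$

A permutation that moves $j$ qubits from one copy to the other has expectation $\pi_j$. Such permutations make up a fraction $\binom Nj^2/\binom{2N}N$ of the total. This proves (7).

For $E_U$, use $1-d^2/4=|\mathbf u^\dagger\mathbf u'|^2$ and apply (C1), with $m=N+n$, at both points. Each resulting term has a positive coefficient and is a complete contraction of two copies of $\psi$ with two copies of $\bar\psi$. By symmetry of $\psi$ it equals some $\pi_j$, times a factor 2 for each closed index loop. Thus $E_U=\sum_jC_j\pi_j$, with $C_j\ge0$ independent of $\psi$.

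**Two inequalities.** The state $\varrho_j$ acts on the symmetric subspace, of dimension $j+1$. In the Hilbert-Schmidt norm,

$$
\Delta_j:=\pi_j-\frac1{j+1}=\Big\|\varrho_j-\frac{I}{j+1}\Big\|^2\ge0,\qquad \Delta_{j-1}\le2\Delta_j . \tag{C2}
$$

The last inequality holds because tracing out one qubit increases this norm by at most a factor $\sqrt2$. Also, $\Delta_1=0$ means $\langle\mathbf J\rangle=0$ for the total spin $\mathbf J$ of the qubits.

For $N\ge4$, project four pairs of qubits in $\psi\otimes\psi$, each with one qubit from each copy, onto singlets. Symmetrize the remaining $2N-8$ qubits. The singlet projector is $(1-\text{swap})/2$, so the squared norm of the result is a positive multiple of

$$
T=\sum_{a=0}^4\sum_{b=0}^{N-4}(-1)^a\binom4a\binom{N-4}b^2\pi_{a+b}\ \ge0 . \tag{C3}
$$

This kind of positivity goes back to the shadow inequalities for quantum codes [15]. Here the projected vector is, up to normalization, the fourth transvectant

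$$
(P,P)_4=\sum_{i=0}^4(-1)^i\binom4i\,(\partial_u^{4-i}\partial_v^iP)(\partial_u^i\partial_v^{4-i}P).
$$

We use a classical theorem of invariant theory, stated in Ref. [16], Proposition 5.1. *A nonzero binary form of degree $N\ge4$ has $(P,P)_4=0$ if and only if it is $GL_2(\mathbb C)$-equivalent to $u^N$, to $u^{N-1}v$, or to the tetrahedral, octahedral or icosahedral form, of degree 4, 6 or 12.*

**Minimal purities.** The tetrahedral, octahedral and icosahedral groups have no invariant multipoles of positive rank up to 2, 3 and 5, respectively. The corresponding states therefore have $\Delta_j=0$ up to these orders. The states listed for $N=2,3$ have $\Delta_1=0$. Together with $\pi_j=\pi_{N-j}$, this settles every purity for $N=2,3,4,6,12$, except $\pi_6$ for $N=12$.

For $N=12$, Eq. (C3) reads

$$
T=2+120\pi_1+1068\pi_2+760\pi_3-6390\pi_4-1440\pi_5+5880\pi_6 .
$$

Substituting $\pi_j=1/(j+1)+\Delta_j$ for $j\le5$, and using (C2), gives

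$$
\begin{aligned}
5880\Big(\pi_6-\frac{13}{84}\Big)&=T-120\Delta_1-1068\Delta_2-760\Delta_3+6390\Delta_4+1440\Delta_5\\
&\ge T-362\Delta_4+1440\Delta_5\\
&\ge T+716\Delta_5\ \ge\ 0 .
\end{aligned} \tag{C4}
$$

The icosahedron has $T=\Delta_5=0$, so it attains $\pi_6=13/84$.

**Uniqueness.** For $N=4$ and $N=6$, Eq. (C3) gives $T=6\Delta_2-8\Delta_1$ and $T=16\Delta_3-18\Delta_2$, respectively. All coefficients in (7) are positive. For $N=4,6,12$ there is therefore a constant $c>0$ with

$$
\beta-\beta_N\ge c\,(T+\Delta_1). \tag{C5}
$$

A minimizer thus has $(P,P)_4=0$ and $\langle\mathbf J\rangle=0$.

A zero of multiplicity greater than $N/2$ forces $\langle\mathbf J\rangle\neq0$, because along its axis only spin projections of one sign occur. This excludes the orbits of $u^N$ and $u^{N-1}v$. By the classical theorem and the polar decomposition, the minimizer is, up to a rotation and a scalar, $e^{tJ_{\hat n}}\psi_N$ with $t$ real. Here $\psi_N$ is the listed state.

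We conclude with the Kempf-Ness argument [17]. The function $\ln\|e^{tJ_{\hat n}}\psi_N\|^2$ is convex, with derivative $2\langle J_{\hat n}\rangle$. It is strictly convex unless $\psi_N$ is an eigenvector of $J_{\hat n}$, in which case the state does not change. Its derivative vanishes at $t=0$, so the minimizer is a rotation of $\psi_N$.

For $N=2,3$, a minimizer has $\langle\mathbf J\rangle=0$ and hence distinct zeros. All such forms are $GL_2$-equivalent, and the same argument applies.

## Appendix D: Five vortices

Let $N=5$ and $\xi=\sqrt{\Delta_2}$. By the Schmidt decomposition, the $4\times4$ matrix $\varrho_3$ has the three eigenvalues of $\varrho_2$ and one further zero. Let $|\phi\rangle$ be a unit null vector in the symmetric subspace, and define

$$
\Pi=I-|\phi\rangle\langle\phi|,\qquad \sigma=\mathrm{Tr}_1|\phi\rangle\langle\phi|,\qquad A=\tfrac13I-\sigma ,
$$

where $\mathrm{Tr}_1$ traces out one qubit. The matrices $X=\varrho_2-I/3$ and $Y=\varrho_3-\Pi/3$ are traceless, and both have norm $\xi$. Moreover $Y=\Pi Y\Pi$. Since $\mathrm{Tr}_1I=\frac43I$, the identity $\mathrm{Tr}_1\varrho_3=\varrho_2$ becomes

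$$
A/3=X-\mathrm{Tr}_1Y .
$$

Let $\hat A$ be the compression of $A\otimes I$ to the symmetric three-qubit space. Let $B$ be the traceless part of $\Pi\hat A\Pi$ on the range of $\Pi$. Taking the trace against $A$ and applying the Cauchy-Schwarz inequality gives

$$
\tfrac13\|A\|^2=\mathrm{Tr}AX-\mathrm{Tr}BY\le\xi\,(\|A\|+\|B\|). \tag{D1}
$$

We now estimate these norms. The matrix $\sigma$ has the same purity as the one-qubit state of $\phi$. Write this purity as $\frac12+t$, with $t\ge0$. Then $n:=\|A\|^2=\frac16+t$.

Split $A$ into its dipole and quadrupole parts. By rotational covariance, the effect of each map on a multipole can be read off from one diagonal matrix. For $\mathrm{Tr}_1$,

$$
\mathrm{diag}(1,0,-1)\mapsto\mathrm{diag}(1,-1),\qquad \mathrm{diag}(1,-2,1)\mapsto0 .
$$

The dipole part of $A$ therefore has squared norm $t$, and the quadrupole part has squared norm $\frac16$. For $A\mapsto\hat A$,

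$$
\mathrm{diag}(1,0,-1)\mapsto\mathrm{diag}(1,\tfrac13,-\tfrac13,-1),\qquad \mathrm{diag}(1,-2,1)\mapsto\mathrm{diag}(1,-1,-1,1).
$$

The squared norms are multiplied by $\frac{10}9$ and $\frac23$. Hence $\|\hat A\|^2=\frac{10}9n-\frac2{27}$.

Next, $\mathrm{Tr}\hat A=0$ and $\langle\phi|\hat A|\phi\rangle=\mathrm{Tr}A\sigma=-n$. It follows that $\mathrm{Tr}\,\Pi\hat A\Pi=n$, and

$$
\|B\|^2=\|\hat A\|^2-2\|\hat A\phi\|^2+n^2-\tfrac13n^2\le\|\hat A\|^2-\tfrac43n^2 .
$$

With $y=6n\ge1$, this gives

$$
\frac{9\|B\|^2}{n}\le10-\frac4y-2y\le2+2y\le4y .
$$

Inserting this in (D1), we obtain

$$
\xi\ge\frac{\sqrt{y/6}}{3+2\sqrt y}\ge\frac1{5\sqrt6},\qquad\text{so}\qquad \pi_2\ge\frac13+\frac1{150}=\frac{17}{50}.
$$

The bipyramid has $\pi_1=\frac12$ and $\varrho_2=\mathrm{diag}(\frac3{10},\frac25,\frac3{10})$, so it minimizes both purities.

Conversely, equality requires $y=1$. By the case $N=3$, we may then rotate $\phi$ to $(|000\rangle-|111\rangle)/\sqrt2$. Equality in (D1) forces $X=A/5$, which gives the same diagonal $\varrho_2$ as above.

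Let $\psi_{(j)}$ be the tensor component with $j$ indices equal to 1. The condition $\varrho_3\phi=0$ gives $\psi_{(j)}=\psi_{(j+3)}$ for $j=0,1,2$. With $x_j=|\psi_{(j)}|^2$, the diagonal of $\varrho_2$ requires

$$
2x_0+3x_1+3x_2=\tfrac3{10},\qquad 3x_0+2x_1+3x_2=\tfrac15,\qquad 3x_0+3x_1+2x_2=\tfrac3{10}.
$$

Thus $x_0=x_2=0$, and $P\propto uv(u^3+v^3)$. This completes the proof of Theorem 2. ∎

## Appendix E: Landau level mixing

We first show that the Hessian of $\beta$ at $f_N$, on the projective LLL space, vanishes only along rotations. Both $T$ and $\Delta_1$ are sums of squares of smooth functions that vanish at $f_N$. By (C5), a null direction $P'$ must satisfy $(P,P')_4=0$, where $(\cdot,\cdot)_4$ is the bilinear transvectant. It must also leave $\langle\mathbf J\rangle$ unchanged to first order.

In the coordinate $v/u$, the equation $(P,P')_4=0$ is a linear differential equation of order four for $P'$. Its leading coefficient is a nonzero multiple of $P$, so its solution space has complex dimension at most four. By covariance, that space contains $P$ and the three $J_aP$. These are independent, because $\langle J_a\rangle=0$ and $\langle J_aJ_b\rangle\propto\delta_{ab}$.

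Modulo $P$, we therefore have $P'=(\mathbf s+i\mathbf s')\cdot\mathbf JP$ with real $\mathbf s,\mathbf s'$. The first variation of $\langle\mathbf J\rangle$ is a nonzero multiple of $\mathbf s$. Hence $\mathbf s=0$, and only rotations remain.

Minimizers of $\mathcal E$ exist, since $H^1(S^2)$ embeds compactly in $L^4$. Comparison with $f_N$ shows that their component outside the LLL tends to zero in $H^1$ as $\gamma\to0$. It also shows that the Abrikosov ratio of their LLL component tends to $\beta_N$. By Theorem 2, they approach the orbit of $f_N$.

Write $f\propto f_0+f_\perp$, with $f_0$ a unit vector in the LLL and $f_\perp$ orthogonal to the LLL. At $\gamma=0$, the Landau gap makes $f_\perp=0$ a nondegenerate minimum for each $f_0$. The implicit function theorem gives a unique small solution $f_\perp(f_0,\gamma)=O(\gamma)$ of the equation for $f_\perp$. It is smooth and covariant under rotations and phase changes. The reduced energy is

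$$
Q+\frac\gamma{4\pi}\big[\beta(f_0)+O(\gamma)\big],
$$

with the remainder controlled in $C^2$.

Take a small slice through $f_N$ normal to its rotation orbit. The slice is invariant under the polyhedral group, and every minimizer can be rotated onto it. The Hessian of $\beta$ on the slice is positive definite. For small $\gamma$, the reduced energy therefore has exactly one critical point there, which must be fixed by the polyhedral group.

By elliptic regularity, this minimizer tends to $f_N$ in $C^1$. It thus has exactly one zero near each simple zero of $f_N$, and no others. The nontrivial symmetry rotation about each vertex must fix the nearby zero, which places that zero at the vertex. ∎

## Appendix F: Eight vortices

The forms $P=u^8+i\sqrt t\,u^4v^4+v^8$ describe square antiprisms. Their rings lie at $\cos\theta=\pm h$, where $h=(\sqrt a-1)/(\sqrt a+1)$ and $\sqrt t=a-1/a$. Equation (C1) gives

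$$
\beta=\frac{81}{17}\,\frac{2+2t/455+(t-2)^2/12870}{(2+t/70)^2}.
$$

This is stationary only at $t=38612/199$, which corresponds to $h\simeq0.578$.

Up to a constant, the logarithmic pair energy $-\sum_{i<j}\ln d_{ij}^2$ of the same antiprism is

$$
-12\ln(1-h^2)-8\ln(1+6h^2+h^4).
$$

For $h>0$ it is stationary when $7h^4+26h^2-9=0$, which gives $h\simeq0.565$. The logarithmic Thomson antiprism is therefore not a stationary state of the LLL contact energy.
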